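\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Self-similar solutions and energy decay for the unforced inviscid dyadic model: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorem of Barbato, Flandoli and Morandin on existence, uniqueness and
Kolmogorov scaling of self-similar solutions of the inviscid dyadic model is
given a short proof. Existence and scaling are obtained from two elementary
inequalities and the connectedness of the half-line, uniqueness from two more
inequalities. Their results on energy dissipation are deduced from a single
integral estimate, and decay of energy like $t^{-2}$ is obtained with an
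absolute constant.
\end{abstract}

\section{Introduction}

The infinite system
\begin{equation}\label{model}
\dot X_n=k_{n-1}X_{n-1}^2-k_nX_nX_{n+1},\qquad n\geq1,\quad t\geq0,
\end{equation}
with $X_0\equiv0$ and $k_n=2^n$, is a model for the energy cascade in an
inviscid fluid. It goes back to \cite{DN} and was taken up again in
\cite{FriPav}, \cite{KatPav}; see \cite{CDF} for a survey.

Barbato, Flandoli and Morandin \cite{BFM} proved that: i) positive solutions
with bounded initial condition have finite energy at all positive times;
ii) their energy is $O(t^{-2})$; iii) given $t_0<0$ and the index of the first
non-zero component, there is exactly one positive finite energy solution of the
\textit{self-similar} form $X_n(t)=a_n/(t-t_0)$, and it follows the Kolmogorov
law $a_n\sim Ck_n^{-1/3}$. The last theorem is the deepest of the three and is
our main object, but we give short proofs of all of them.

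We know three earlier proofs of iii). The original one parametrizes the
coefficients by an analytic function, whose first singularity is located by
Rouch\'e's theorem and numerical estimates. Jeong \cite{Jeong} constructs an
invariant curve of a planar map by a contraction argument, and then checks by
explicit estimates that an iterate of the line of initial values meets it.
The closest to ours is the proof of Metta \cite[Section 3]{Metta}, based on a
pull-back technique from \cite{BiaMor}. He solves the recurrence for the
coefficients backward from a level $N$, extracts a limit as $N\to\infty$, and
then has to tune the terminal value so that the limit satisfies the boundary
condition $a_0=0$. The works \cite{Jeong}, \cite{Metta} also treat more general
models, which are not considered here.

We solve the recurrence forward, so that the boundary condition holds from the
start, and look at the indices where $u_n=k_n^{1/3}a_n$ decreases. For a given
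value of $u_1$ these indices all have the \textit{same parity}. They are odd
for large $u_1$ and even for small $u_1$, so for some value there are none. The
resulting monotone sequence has summable increments, which gives existence and
the Kolmogorov law at once. No truncation, compactness, fixed point theorem or
numerical input is needed. The argument is in Section~\ref{sec:proof} and is
independent of Sections~\ref{sec:diss} and~\ref{sec:decay}.

Several ingredients have appeared before. The variables $u_n$, their
monotonicity (along the backward recurrence) and the resulting bound on the
increments are in \cite{Metta}. That a failure of monotonicity repeats every
two steps was used by Cheskidov and Friedlander \cite[Theorem 2.2]{CF},
following Heywood \cite{Hey}, to show that a given steady state of the forced
viscous model is monotone. Shooting with two disjoint open sets is classical,
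and a shooting argument for forced steady states can be found in \cite{BBFM}.
Our contribution is to use the parity of the failure as the shooting
alternative, so that monotonicity itself produces the solution. For uniqueness
we rely, like \cite{BFM}, \cite{BBFM}, \cite{Metta}, on the growing oscillation
of any other sequence around the good one. Taking differences reduces this step
to a few lines.

As for i) and ii), we replace the mode-by-mode transfer lemma of \cite{BFM} by
a bound on $\int_0^TX_n^2\,dt$ which follows from the Cauchy--Schwarz
inequality. For finite energy solutions, integral bounds with better decay in
$n$ were proved by longer arguments in \cite{CFP} and \cite{BarMor}. The crude
one given here is enough, and it allows infinite initial energy. None of the
results quoted above is used in the proofs.

\section{Solutions, positivity and energy balance}

We keep the terminology of \cite{BFM}. Let $H=l^2$, with norm $|\cdot|_H$. The
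energy of a sequence $x$ is $|x|_H^2\in[0,\infty]$.

\begin{definition}
A componentwise solution is a sequence $X=(X_n)_{n\geq1}$ of $C^1$ functions on
$[0,\infty)$ satisfying~\eqref{model}. It is positive if $X_n(t)\geq0$ for all
$n$ and $t$. It has finite energy if $X(t)\in H$ for all $t\geq0$.
\end{definition}

For any componentwise solution,
\begin{equation}\label{factor}
\frac{d}{dt}\Bigl(X_n(t)\,e^{k_n\int_0^tX_{n+1}}\Bigr)
=k_{n-1}X_{n-1}^2(t)\,e^{k_n\int_0^tX_{n+1}}\geq0,
\end{equation}
so non-negative initial conditions give positive solutions. The partial
energies $\phi_n=X_1^2+\dots+X_n^2$ satisfy, by telescoping,
\begin{equation}\label{balance}
\dot\phi_n=-2k_nX_n^2X_{n+1}.
\end{equation}
Hence, along a positive solution, each $\phi_n$ and the energy are
nonincreasing.

\section{Dissipation of energy}\label{sec:diss}

The next statement contains Theorems 5 and 6 of \cite{BFM}.

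\begin{theorem}\label{thm:diss}
Let $X$ be a positive componentwise solution and let $T>0$.
\begin{enumerate}[i)]
\item If $X(0)\in l^\infty$, then $X(T)\in H$.
\item If $|X(0)|_H\leq L$, then
$|X(T)|_H^2\leq LT^{-1}+\frac52L^{3/2}T^{-1/2}$.
\end{enumerate}
\end{theorem}

One estimate gives both parts.

\begin{lemma}\label{lem:int}
Let $X$ be a positive componentwise solution and put
$m_n=\phi_{n+2}(0)^{1/2}$. For all $n\geq1$ and $T>0$,
\[
\int_0^TX_n^2\,dt\leq\frac{m_n}{k_n}+\Bigl(\frac{m_n^3T}{k_n}\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
By~\eqref{balance}, both $X_{n+1}$ and $X_{n+2}$ are bounded by $m_n$, and
\[
4k_n\int_0^TX_{n+1}^2X_{n+2}\,dt=\phi_{n+1}(0)-\phi_{n+1}(T)\leq m_n^2.
\]
Integrate the equation for $X_{n+1}$ and use the Cauchy--Schwarz inequality:
\begin{align*}
\int_0^TX_n^2\,dt
&=\frac{X_{n+1}(T)-X_{n+1}(0)}{k_n}+2\int_0^TX_{n+1}X_{n+2}\,dt\\
&\leq\frac{m_n}{k_n}+\Bigl(4\int_0^TX_{n+1}^2X_{n+2}\,dt\Bigr)^{1/2}
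\Bigl(\int_0^TX_{n+2}\,dt\Bigr)^{1/2}.
\end{align*}
The two brackets are at most $m_n^2/k_n$ and $m_nT$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:diss}.}
Since $T\phi_N(T)\leq\int_0^T\phi_N\,dt$ for every $N$, the lemma gives
\[
T|X(T)|_H^2\leq\sum_{n\geq1}2^{-n}m_n+T^{1/2}\sum_{n\geq1}2^{-n/2}m_n^{3/2}.
\]
In case i), $m_n=O(\sqrt n)$ and both series converge. In case ii), use
$m_n\leq L$ and $\sum_{n\geq1}2^{-n/2}=1+\sqrt2<5/2$.\ \rule{0.5em}{0.5em}

\section{Rate of decay as $t\to\infty$}\label{sec:decay}

From here we reach Theorems 8 and 9 of \cite{BFM} by the route of that paper:
repeated halving for the upper bound, and~\eqref{factor} for the lower one. We
arrange the halving so that the constant does not depend on the solution.

\begin{theorem}
Let $X$ be a positive componentwise solution with $X(0)\in l^\infty$. Then
\[
|X(t)|_H\leq\frac{121}{t}\qquad\text{for all }t>0.
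\]
If $X_{n_0+1}(0)>0$, then for every $n>n_0$ we have $X_n(1)>0$ and
\[
\int_1^tX_{n+1}(s)\,ds\geq k_n^{-1}\log\frac{tX_n(1)}{121},\qquad t\geq1.
\]
In particular $\limsup_{t\to\infty}tX_{n+1}(t)\geq k_n^{-1}$.
\end{theorem}

\begin{proof}
Since $\frac1{121}+\frac5{22}<\frac14$, Theorem~\ref{thm:diss} applied to
$X(\tau+\cdot)$ shows that
\[
|X(\tau)|_H\leq L\quad\Longrightarrow\quad|X(\tau+121/L)|_H\leq L/2.
\]
Let $0<\tau<t$. As $X(\tau)\in H$, we can choose $j\geq1$ so that
$L:=121\cdot2^j/(t-\tau)\geq|X(\tau)|_H$. Starting from $\tau$, the first $j$
halvings take a total time $121(2^j-1)/L<t-\tau$. Thus
$|X(t)|_H\leq2^{-j}L=121/(t-\tau)$, and we let $\tau\to0$.

If $X_{n_0+1}(0)>0$, then~\eqref{factor} and induction give $X_n(t)>0$ for all
$n>n_0$ and $t>0$. By~\eqref{factor} again, for $t\geq1$,
\[
X_n(1)\,e^{-k_n\int_1^tX_{n+1}}\leq X_n(t)\leq121/t,
\]
and it remains to take logarithms.
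\end{proof}

\section{Self-similar solutions}

A non-zero componentwise solution is \textit{self-similar} if
$X_n(t)=a_n\varphi(t)$ for all $n$. Let $m=n_0+1$ be the first index with
$a_m\neq0$. The equation for $X_m$ gives $\dot\varphi=-c\varphi^2$ with
$c=k_ma_{m+1}$. Here $c\neq0$, since otherwise the equation for $X_{m+1}$ would
force $\varphi\equiv0$. Replacing $a_n$ by $a_n/c$ and $\varphi$ by $c\varphi$,
we get
\begin{equation}\label{ss}
X_n(t)=\frac{a_n}{t-t_0},\qquad t_0<0.
\end{equation}
Such functions solve~\eqref{model} if and only if, with $a_0=0$,
\begin{equation}\label{rec_a}
a_na_{n+1}=2^{-n}a_n+\tfrac12a_{n-1}^2,\qquad n\geq1.
\end{equation}
The main theorem, Theorem 10 of \cite{BFM}, reads as follows.

\begin{theorem}\label{thm:main}
Let $t_0<0$ and $n_0\geq0$. Up to the sign of $a_{n_0+1}$, there is exactly one
finite energy solution of the form~\eqref{ss} such that
\[
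a_n=0\ \text{ for }n\leq n_0,\qquad a_{n_0+1}\neq0.
\]
It has $a_n>0$ for all $n>n_0+1$, and
\[
\lim_{n\to\infty}k_n^{1/3}a_n=C_{n_0}:=2^{-2n_0/3}C,
\]
where $C\in(0,\infty)$ depends neither on $t_0$ nor on $n_0$.
\end{theorem}

The proviso on the sign is implicit in \cite{BFM}, where the proof takes
$a_{n_0+1}>0$. It cannot be dropped, since changing the sign of the first
non-zero component is a symmetry of~\eqref{model}, as noted in \cite{BarMor}.

For $t_0>0$, the same coefficients with $a_{n_0+1}>0$ define a negative
solution on $[0,t_0)$, all of whose non-zero components blow up at $t_0$. This
consequence, and those on coalescence, are discussed in \cite[Section 5]{BFM}.

\section{Existence, uniqueness and scaling of the coefficients}\label{sec:proof}

Let $\beta=2^{-1/3}$ and define $u_n$, for $n\geq0$, by
\begin{equation}\label{change}
a_{n_0+n}=2^{-n_0}\beta^nu_n.
\end{equation}
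The first $n_0$ equations in~\eqref{rec_a} are trivially satisfied. The others
become $u_nu_{n+1}=\beta^{2n-1}u_n+u_{n-1}^2$, with $u_0=0$ and $u_1\neq0$. By
induction no later term vanishes, so they are equivalent to
\begin{equation}\label{rec}
u_0=0,\qquad u_1=s\neq0,\qquad
u_{n+1}=\varepsilon_n+\frac{u_{n-1}^2}{u_n}\quad(n\geq1),
\end{equation}
where $\varepsilon_n=\beta^{2n-1}$. In particular
\begin{equation}\label{first}
u_2=\varepsilon_1,\qquad u_3=\varepsilon_2+s^2/\varepsilon_1,
\end{equation}
and each $u_n$ with $n\geq2$ is a positive continuous function of $s^2$. From
now on we may therefore take $s>0$. Two lemmas are needed.

\begin{lemma}\label{lem:exist}
For some $s>0$ the solution of~\eqref{rec} is nondecreasing and has a limit
$C\in(0,\infty)$.
\end{lemma}

\begin{proof}
Call $n\geq1$ a \textit{descent} if $u_{n+1}<u_n$. If $n$ is a descent, then
\[
u_{n+2}=\varepsilon_{n+1}+\frac{u_n^2}{u_{n+1}}>\varepsilon_{n+1}+u_{n+1},
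\]
so $n+1$ is not a descent, and
\[
u_{n+3}=\varepsilon_{n+2}+\frac{u_{n+1}^2}{u_{n+2}}
<\varepsilon_{n+1}+u_{n+1}<u_{n+2},
\]
so $n+2$ is a descent. Hence all descents have the parity of the first one.

It follows that the sets
\begin{align*}
A&=\{s>0:\text{there is an odd descent}\},\\
B&=\{s>0:\text{there is an even descent}\}
\end{align*}
are disjoint. They are open, because each $u_n$ is continuous in $s$. They are
not empty: by~\eqref{first}, $1$ is a descent when $s>\varepsilon_1$, and $2$
is a descent when $s^2<\varepsilon_1(\varepsilon_1-\varepsilon_2)$. Since
$(0,\infty)$ is connected, some $s>0$ lies in neither set. For this $s$ the
sequence is nondecreasing, and then~\eqref{rec} gives
\begin{equation}\label{incr}
0\leq u_{n+1}-u_n\leq\varepsilon_n,\qquad n\geq1.
\end{equation}
As $\sum_n\varepsilon_n<\infty$, the sequence has a finite limit $C\geq s$.
\end{proof}

\begin{lemma}\label{lem:unique}
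Let $u$ and $C$ be as in Lemma~\ref{lem:exist}, and let $v$ be a solution
of~\eqref{rec} with $v_1>0$ and $v_1\neq u_1$. Then there is an index $N$ such
that $v_{N+2j}\geq C\,2^{2^j}$ for all $j\geq0$.
\end{lemma}

\begin{proof}
Let $d_n=v_n-u_n$. If $d_n>0\geq d_{n+1}$, then
\begin{equation}\label{grow}
d_{n+2}=\frac{v_n^2}{v_{n+1}}-\frac{u_n^2}{u_{n+1}}
\geq\frac{v_n^2-u_n^2}{u_{n+1}}
=\frac{2u_n+d_n}{u_{n+1}}\,d_n>0,
\end{equation}
and consequently
\[
d_{n+3}=\frac{v_{n+1}^2}{v_{n+2}}-\frac{u_{n+1}^2}{u_{n+2}}<0.
\]
So the condition $d_n>0\geq d_{n+1}$ passes from $n$ to $n+2$. Recall that
$d_2=0$. If $d_1>0$, the condition holds at $n=1$. If $d_1<0$,
then~\eqref{rec} gives in turn $d_3<0$, $d_4>0$, $d_5<0$, and it holds at
$n=4$.

Thus~\eqref{grow} is valid for all large $n$ of one parity. Since
$2u_n/u_{n+1}\to2$, we get $d_n\to\infty$ along these indices. Choose one of
them, $N$, with $d_N\geq2C$. Inequality~\eqref{grow} also gives
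$d_{n+2}/C\geq(d_n/C)^2$, whence $v_{N+2j}\geq d_{N+2j}\geq C\,2^{2^j}$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
By~\eqref{change}, the sequence of Lemma~\ref{lem:exist} gives coefficients
with
\[
k_n^{1/3}a_n=\beta^{2n_0}u_{n-n_0}\longrightarrow\beta^{2n_0}C=C_{n_0},
\]
and these are square summable. By Lemma~\ref{lem:unique}, any other value of
$|s|$ gives unbounded coefficients.\ \rule{0.5em}{0.5em}

\medskip

The two lemmas use only that $\varepsilon_n$ is positive, strictly decreasing
and summable. So the same proof, with $\beta=\lambda^{-1/3}$ and
$\lambda^{-n_0}$ in~\eqref{change}, covers $k_n=\lambda^n$ for every
$\lambda>1$.

\section{Appendix}

The main theorem comes in \cite{BFM} with some supplements, expressed through
the number $R=1/C$. We recover them here. Throughout, $u$ is the sequence of
Lemma~\ref{lem:exist}.

\subsection{The error term and the function $h$}

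Summing~\eqref{incr} gives $0\leq C-u_n\leq\beta^{2n-1}/(1-\beta^2)$, so
\[
a_n=C_{n_0}\beta^n+O(\beta^{3n}).
\]
By Lemma~\ref{lem:unique}, for any other positive value of $a_{n_0+1}$ the even
or the odd coefficients grow faster than every exponential. This is the
dichotomy in \cite[Theorem 17]{BFM}.

Theorem 13 of \cite{BFM} writes the positive solution as
$a_n=2^{-n}h(\beta^{2(n-n_0)}R)$, $n>n_0$, for a strictly decreasing bijection
$h:(0,R]\to[0,\infty)$. The numbers $\beta^{-2n}u_n$, $n\geq0$, increase
strictly from $0$ to $\infty$. It is therefore enough to set
$h(\beta^{2n}R)=\beta^{-2n}u_n$ and interpolate linearly. The particular $h$
built in \cite{BFM} is also analytic on $(0,R)$. That property is a tool of the
proof there, not a part of the theorem, and we do not reprove it.

\subsection{Estimates on $R$}

We show that $4/5<R<1$. The recurrence can be written as
$u_n^2u_{n+1}-u_{n-1}^2u_n=\varepsilon_nu_n^2$. Summing over $n\geq3$ and using
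$u_2=\beta$, we find
\[
C^3=\beta^2u_3+\sum_{n\geq3}\varepsilon_nu_n^2.
\]
Let $\sigma=\sum_{n\geq4}\varepsilon_n=\beta/(4-4\beta^2)$. From
$0.79<\beta<0.8$ we get $1/2<\sigma<3/5$. Since $u_n\geq\beta$ for $n\geq2$, it
follows that $C^3\geq1/2+\sigma>1$.

Next, $\beta^2+\varepsilon_3=\frac32\beta^2<1$. Hence $u_3<1$, for otherwise
$u_4\leq\varepsilon_3+\beta^2<u_3$. Therefore $C^3<1+\frac35C^2$. If
$C\geq5/4$, division by $C^2$ would give $C<\frac{16}{25}+\frac35<\frac54$.
Thus $1<C<5/4$.

\begin{thebibliography}{99}

\bibitem{BBFM} D. Barbato, L. A. Bianchi, F. Flandoli, F. Morandin, A dyadic
model on a tree, \textit{J. Math. Phys.} \textbf{54} (2013), 021507,
arXiv:1207.2846.

\bibitem{BFM} D. Barbato, F. Flandoli, F. Morandin, Energy dissipation and
self-similar solutions for an unforced inviscid dyadic model, \textit{Trans.
Amer. Math. Soc.} \textbf{363} (2011), no. 4, 1925--1946, arXiv:0811.1689.
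Theorem numbers refer to the arXiv version.

\bibitem{BarMor} D. Barbato, F. Morandin, Positive and non-positive solutions
for an inviscid dyadic model: well-posedness and regularity, \textit{NoDEA
Nonlinear Differential Equations Appl.} \textbf{20} (2013), no. 3, 1105--1123,
arXiv:1201.2693.

\bibitem{BiaMor} L. A. Bianchi, F. Morandin, Structure function and fractal
dissipation for an intermittent inviscid dyadic model, arXiv:1607.01334.

\bibitem{CDF} A. Cheskidov, M. Dai, S. Friedlander, Dyadic models for fluid
equations: a survey, arXiv:2209.10203.

\bibitem{CF} A. Cheskidov, S. Friedlander, The vanishing viscosity limit for a
dyadic model, \textit{Physica D} \textbf{238} (2009), 783--787,
arXiv:0810.3718.

\bibitem{CFP} A. Cheskidov, S. Friedlander, N. Pavlovi\'c, An inviscid dyadic
model of turbulence: the global attractor, \textit{Discrete Contin. Dyn. Syst.}
\textbf{26} (2010), 781--794, arXiv:math/0610815.

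\bibitem{DN} V. N. Desnyansky, E. A. Novikov, The evolution of turbulence
spectra to the similarity regime, \textit{Izv. Akad. Nauk SSSR Fiz. Atmos.
Okeana} \textbf{10} (1974), 127--136.

\bibitem{FriPav} S. Friedlander, N. Pavlovi\'c, Blowup in a three-dimensional
vector model for the Euler equations, \textit{Comm. Pure Appl. Math.}
\textbf{57} (2004), no. 6, 705--725.

\bibitem{Hey} J. G. Heywood, A curious phenomenon in a model problem,
suggestive of the hydrodynamic inertial range and smallest scale of motion,
\textit{J. Math. Fluid Mech.} \textbf{5} (2003), 403--423.

\bibitem{Jeong} I.-J. Jeong, Self-similar solutions for dyadic models of the
Euler equations, arXiv:1705.01456.

\bibitem{KatPav} N. H. Katz, N. Pavlovi\'c, Finite time blow-up for a dyadic
model of the Euler equations, \textit{Trans. Amer. Math. Soc.} \textbf{357}
(2005), no. 2, 695--708.

\bibitem{Metta} C. Metta, Stationary solutions for dyadic mixed model of the
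Euler equation. A complete spectrum, arXiv:2008.03747.

\end{thebibliography}
\end{document}
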